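\documentclass[nofootinbib,notitlepage,10pt,aps,prd,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Landau damping of scalar gravitational waves without the Jeans swindle: The exact spectrum of a gravitational plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Landau damping in Horndeski gravity on a background which solves the field equations with the collisionless medium as their source, namely the Einstein static universe. We retain all the metric potentials and allow for any smooth, decreasing, isotropic distribution. For every scalar harmonic $n\geq2$ we derive the exact dispersion relation and a necessary and sufficient condition for damping, and we prove that smooth perturbations of the fields then relax faster than any power of time. The known flat-space threshold $M^2<6\gamma\omega_0^2$ reappears together with a curvature term, which dominates at short wavelengths. As a result, damping is absent in all $f(R)$ theories with $f_{,R},f_{,RR}>0$, while it affects all high harmonics of a subluminal scalar, whatever its mass. We also show that each harmonic has exactly one resonant frequency at which the medium is transparent. Finally, we construct a gravitational plasma which is linearly stable in every harmonic and damps all scalar waves with $n\geq12$.
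\end{abstract}
\maketitle

\section{Introduction}

The detection of gravitational waves~\cite{LIGO} has turned their propagation into a probe both of the gravitational theory and of the matter they cross. In Horndeski gravity~\cite{Horndeski} the two tensor polarizations are accompanied by a scalar wave, which exerts breathing and longitudinal stresses~\cite{Hou}. It is natural to ask whether this wave can give its energy to a collisionless gas, as Langmuir waves do in a plasma~\cite{Landau}.

The question was addressed by Moretti, Bombacigno and Montani~\cite{MBM20,MBM21}, who introduced the notion of gravitational plasma. They found that a scalar mode of mass $M$ is damped by a J\"uttner gas when
\begin{equation}
M^2<6\gamma\omega_0^2=b\kappa'(\rho-3P),
\label{flat}
\end{equation}
where $\rho$ and $P$ are the energy density and the pressure, and $b\kappa'$ measures the coupling of the scalar to matter. Their derivation neglects the curvature produced by the gas (the Jeans swindle, which they motivate by a local inertial frame). It also omits the scalar part of the metric in the Einstein frame, and it expands the dielectric function in the thermal velocity. The first step is the most delicate one. The right-hand side of \eqref{flat} is of the order of the discarded curvature, and Garg and Dodin~\cite{GD} have shown, in general relativity, that corrections of this size to a nearly luminal wave lie beyond geometrical optics.

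Here, we remove all three approximations. If the scalar field is constant, the only static, homogeneous and isotropic geometry sourced by a gas is the Einstein universe of radius $a$. The linearized Horndeski--Vlasov system on this background turns out to be exactly solvable.

In more detail, let $c_s$ be the speed of the scalar and $\beta$ its dimensionless coupling. We prove that a Jeans-stable harmonic $n\geq2$ is Landau damped if and only if
\begin{equation}
M^2<\frac{n^2-c_s^2\,n(n+2)-\beta\,\Sigma_n(n)}{a^2},
\label{intro}
\end{equation}
with the exception of one value of $M^2$, at which an undamped mode is embedded in the continuum. The number $\Sigma_n(n)\in(-6,0)$ is an explicit function of three integrals over the distribution and of its moments. The Jeans condition and the exceptional value are determined as well. For $n\to\infty$ the last term of \eqref{intro} tends to $6\gamma\omega_0^2$, but the other terms are larger, and they change the physical conclusions.

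The paper is organized as follows. In Section~\ref{sec2}, we construct the background and reduce the linearized equations to a single harmonic. In Section~\ref{sec3}, after a survey of earlier work, we determine the spectrum and prove the damping criterion. In Section~\ref{sec4}, we compare it with \eqref{flat}, treat the other polarizations and exhibit a stable plasma. Section~\ref{sec5} contains our conclusions.

\section{Self-Consistent Background and Linearized Equations}\label{sec2}

Let us consider a gas of particles of mass $m>0$, minimally coupled to the Horndeski action $\frac{1}{2\kappa}\int d^4x\sqrt{-g}\,L$, with
\begin{equation}
L=K-G_3\Box\varphi+G_4R+G_{4,X}\left[(\Box\varphi)^2-\varphi_{\mu\nu}\varphi^{\mu\nu}\right]+G_5G_{\mu\nu}\varphi^{\mu\nu}+\dots
\end{equation}
Here $\varphi_{\mu\nu}=\nabla_\mu\nabla_\nu\varphi$, $X=-\frac12(\nabla\varphi)^2$, and the dots stand for the $G_{5,X}$ term, which is cubic in $\varphi_{\mu\nu}$. The functions $K,G_i$ of $(\varphi,X)$ are smooth near $(\varphi_0,0)$. Up to total derivatives and terms cubic in $\phi=\varphi-\varphi_0$, we have
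\begin{equation}
L=G_4(\varphi,0)R+K(\varphi,0)-\frac Z2(\nabla\phi)^2+\eta\,G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi,
\end{equation}
where $Z=K_{,X}-2G_{3,\varphi}$ and $\eta=G_{4,X}-G_{5,\varphi}$ are evaluated at $(\varphi_0,0)$. To first order in $\phi$, the field equations are then
\begin{align}
&G_4G_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)G_4-\tfrac12Kg_{\mu\nu}=\kappa T_{\mu\nu},\label{metric}\\
&G_{4,\varphi}R+K_{,\varphi}+Z\Box\phi-2\eta\,G^{\mu\nu}\nabla_\mu\nabla_\nu\phi=0.\label{scalar}
\end{align}
As in~\cite{MBM21}, we set $b=G_{4,\varphi}/G_4$ and $\kappa''=\kappa/G_4$ at $\varphi_0$. We assume $G_4>0$ and $b\neq0$.

For a static, homogeneous and isotropic solution with $\phi=0$, Equation~\eqref{metric} shows that the spatial curvature equals $\kappa''(\rho+P)/2>0$. Space is therefore a three-sphere, with
\begin{equation}
\kappa''(\rho+P)=\frac{2}{a^2},\qquad R=\frac6{a^2},\qquad K=2\kappa\rho-G_4R,\qquad K_{,\varphi}=-G_{4,\varphi}R.
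\label{bg}
\end{equation}
The last two relations replace the conditions $K=K_{,\varphi}=0$ which are needed for a Minkowski vacuum. We use units with $a=1$, and restore $a$ only in some final formulae.

Scalar perturbations are described in the longitudinal gauge,
\begin{equation}
ds^2=-(1+2\Phi)dt^2+(1-2\Psi)\,\hat g_{ij}dx^idx^j,\qquad \chi\equiv-\frac{b\phi}{2},\qquad U\equiv\Psi+\chi,
\end{equation}
where $\hat g$ is the metric of the unit sphere, with Laplacian $\Delta$. The Einstein-frame metric $\tilde g=e^{-2\chi}g$ has potentials $\Phi-\chi$ and $U$. By \eqref{metric} and \eqref{bg}, it obeys
\begin{equation}
\delta\tilde G^\mu{}_\nu=\kappa''\delta T^\mu{}_\nu+\chi\left(4G^\mu{}_\nu+R\,\delta^\mu_\nu\right),
\end{equation}
with $G^0{}_0=-3$ and $G^i{}_j=-\delta^i_j$. We insert the standard form of the perturbed Einstein tensor~\cite{MFB} in the $(00)$ component and in the spatial trace, and we eliminate $\delta R$ from \eqref{scalar} by means of the trace of \eqref{metric}. This gives
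\begin{align}
2(\Delta+3)U&=\kappa''\delta\rho+6\chi,\label{f1}\\
6\ddot U-6U+2\Delta(\Phi-\chi-U)&=3\kappa''\delta P+6\chi,\label{f2}\\
\ddot\chi-c_s^2\Delta\chi+M^2\chi&=-\beta\kappa''(\delta\rho-3\delta P),\label{f3}
\end{align}
where, with $\mathcal N\equiv Z+3b^2G_4+6\eta$,
\begin{equation}
c_s^2=1-\frac{4\eta}{\mathcal N},\qquad
M^2=-\frac{K_{,\varphi\varphi}+R\,(G_{4,\varphi\varphi}+b^2G_4)}{\mathcal N},\qquad
\beta=\frac{b^2G_4}{2\mathcal N}.
\label{par}
\end{equation}
We exclude ghosts and gradient instabilities by requiring $\mathcal N>0$ and $c_s^2>0$. The three parameters in \eqref{par} can be chosen independently through $Z$, $\eta$ and $K_{,\varphi\varphi}$. The coefficient of $\delta T$ in the wave equation for $\phi$ is $\kappa'=b\kappa/\mathcal N$, so that $b\kappa'=2\beta\kappa''$.\footnote{The expression for $\kappa'$ printed in~\cite{MBM21} has $G_4$ in the numerator, where we find $G_{4,\varphi}$. The comparison with \eqref{flat} uses only the role of $\kappa'$ as the coefficient of the trace.}

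The other scalar equations follow from the Bianchi identity. Its time component, with \eqref{f1}, makes the $(0i)$ residual divergence-free. Its spatial component, with \eqref{f2}, then does the same for the traceless residual. A divergence-free vector, or traceless tensor, of scalar type vanishes on the sphere.

Let us now describe the medium. We take an equilibrium $f_0(E)$, with $E=\sqrt{m^2+p^2}$, which is smooth on $[m,\infty)$, has $f_0'<0$, and decreases rapidly with all its derivatives. J\"uttner and Fermi--Dirac distributions at any positive temperature are included. In terms of the speed $v=p/E$, we define the weight $w$ and its moments by
\begin{equation}
w(v)\,dv=4\pi\kappa''|f_0'|E^2p^2dp,\qquad \sigma_k=\int_0^1v^{2k}w\,dv,\qquad \tau=\sigma_1-\sigma_2.
\end{equation}
The weight is positive on $(0,1)$ and is $O(v^2)$ at the origin. Extended evenly, and by zero for $|v|\geq1$, it is a smooth function on the real line. An integration by parts and \eqref{bg} give
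\begin{equation}
\sigma_1=3\kappa''(\rho+P)=6,\qquad\text{so that}\qquad \sigma_0>6,\quad 0<\tau<6.
\end{equation}
This is the identity that no flat background can satisfy, and it will be used throughout.

We write $f=f_0(E)-Ef_0'(E)\,\theta(t,x,v,e)$, where $E$ and the direction $e$ are measured by observers normal to the slices. The linearized Vlasov equation reads
\begin{equation}
\dot\theta+v\mathcal D\theta=v^2\dot\Psi-v\mathcal D\Phi,
\label{vlasov}
\end{equation}
where $\mathcal D$ is the derivative along unit-speed geodesics of the sphere. The sources $\kappa''\delta\rho$ and $3\kappa''\delta P$ are the averages of $\theta$ and $v^2\theta$ over $e$, integrated against $w\,dv$.

Let $Y$ be a real harmonic of unit mean square, with $\Delta Y=-\lambda Y$ and $\lambda=n(n+2)$. Since $Y$ is a homogeneous polynomial of degree $n$ in $\mathbb R^4$, along a great circle we have
\begin{equation}
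Y(x\cos s+e\sin s)=\sum_jY_j(x,e)\,e^{ijs},\qquad j=-n,-n+2,\dots,n.
\end{equation}
The functions $Y_j$ satisfy $\mathcal DY_j=ijY_j$ and are mutually orthogonal. The mean of $Y$ over a geodesic sphere of radius $s$ is
\begin{equation}
Y(x)\,\frac{\sin(n+1)s}{(n+1)\sin s}=\frac{Y(x)}{n+1}\sum_je^{ijs}.
\end{equation}
Hence the average of each $Y_j$ over $e$ is $Y/(n+1)$, and its mean square is $1/(n+1)$. The scalar sources involve only the products of $\theta$ with $Y$, $\mathcal DY$ and $\mathcal D^2Y$, so only the components $\theta_j(t,v)$ of $\theta$ along the $Y_j$ enter them.

From now on $\Phi,\Psi,\chi$ denote the amplitudes of $Y$. We introduce
\begin{equation}
\av{A}=\frac1{n+1}\sum_j\int_0^1wA_j\,dv,\qquad \xi=jv,\qquad H_j=\theta_j-v^2\Psi,\qquad W(v)=\Phi+v^2\Psi.
\end{equation}
The mean of $j^2$ is $\lambda/3$, and thus $\av{\xi^2}=2\lambda$. Equations \eqref{vlasov} and \eqref{f1}--\eqref{f3} become
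\begin{align}
&\dot H+i\xi H=-i\xi W,\label{V}\\
&\av{H}+2\lambda U=0,\label{C1}\\
&\av{v^2H}+2\lambda\Phi+\sigma_2\Psi+(6-2\lambda)(U+\chi)-6\ddot U=0,\label{C2}\\
&\ddot\chi+\Omega^2\chi=-\beta\left[\av{(1-v^2)H}+\tau\Psi\right],\qquad \Omega^2\equiv c_s^2\lambda+M^2.\label{C3}
\end{align}
We do not assume that $\Omega^2$ is positive.

Until Section~\ref{stable} we take $n\geq2$, for which the gauge is completely fixed and all the variables are gauge invariant. Equations \eqref{V} and \eqref{C1} imply $2\lambda\ddot U=\av{\xi^2(H+W)}$. Therefore \eqref{C2} is equivalent to
\begin{equation}
2\lambda(\lambda-3)(\Phi-\Psi-2\chi)=\av{(3j^2-\lambda)v^2H},
\label{shear}
\end{equation}
which is the traceless Einstein equation. By \eqref{C1} and \eqref{shear}, the potentials are bounded functionals of $(H,\chi)$. The evolution is then generated by a bounded operator on the space of data with finite norm
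\begin{equation}
\av{|H|^2}+\chi^2+\dot\chi^2.
\label{norm}
\end{equation}
Real solutions have $H_{-j}=\overline{H_j}$. For even $n$ there is also the component $H_0(v)$, which is constant in time by \eqref{V}. It describes a stationary redistribution of the particles among the closed orbits.

\section{Gravitational Waves in the Static Plasma}\label{sec3}

The kinetic theory of gravitational waves has been developed mainly on flat or expanding backgrounds. In~\cite{Chesters,Asseo,Gayer} it was found that an isotropic gas does not Landau damp tensor waves, and in~\cite{Baym,FW} the roles of collisions and of cold dark matter were examined. In~\cite{MBM20,MBM21} the scalar Horndeski mode was considered. The same flat setting was later used for a beam--plasma instability in~\cite{Beam} and for parity-violating theories in~\cite{Parity}. In~\cite{GD} a gauge-invariant wave equation in matter was derived, and it was solved for modes with a large refractive index.

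The Einstein universe, on the other hand, has been studied mostly with fluid sources. Its homogeneous instability goes back to~\cite{Eddington}, and in~\cite{BEMT} it was shown that inhomogeneous modes are neutrally stable when the squared sound speed exceeds $1/5$. Modified theories were treated in~\cite{SB,MWY,HWY}. On the mathematical side, Penrose-type conditions for Newtonian particles moving along a geodesic of a curved surface were given in~\cite{Diacu}. The survival of waves faster than all particles was analyzed in~\cite{HNR,Nguyen} for the flat Vlasov--Maxwell and Vlasov--Klein--Gordon systems, and Newtonian Landau damping on expanding backgrounds in~\cite{FU}. We are not aware of an earlier solution of the relativistic kinetic problem posed in Section~\ref{sec2}.

We borrow two classical ideas. The first is the self-adjoint form of the linearized Vlasov dynamics, due to Antonov~\cite{Antonov} and, in general relativity, to Ipser and Thorne~\cite{IT}. The second is to deduce decay from the absence of zeros of the dielectric function~\cite{Landau,Penrose,MV}.

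\subsection{Dispersion Relation and Variational Structure}

For a time dependence $e^{-i\omega t}$ with $\operatorname{Im}\omega>0$, Equation~\eqref{V} gives $H=\xi W/(\omega-\xi)$. The response of the gas is thus contained in three integrals,
\begin{equation}
R_k(\omega)=\av{\frac{v^{2k}\xi}{\omega-\xi}}=\av{\frac{v^{2k}\xi^2}{\omega^2-\xi^2}},\qquad k=0,1,2.
\end{equation}
Each pair $\pm j\neq0$ contributes the Cauchy transform of a smooth function with compact support. Hence the $R_k$ are smooth up to the real axis, where we always take the limit from above.

We take as the three field equations \eqref{C1}, \eqref{C2} and the combination $\eqref{C3}/\beta-\eqref{C1}+\eqref{C2}$. They read $\mathcal M(\omega)u=0$, where $u=(\Phi,\Psi,\chi)^T$ and
\begin{equation}
\mathcal M=\begin{pmatrix}
R_0&R_1+2\lambda&2\lambda\\
R_1+2\lambda&\ R_2+\sigma_2+6\omega^2+6-2\lambda\ &6\omega^2+12-4\lambda\\
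2\lambda&6\omega^2+12-4\lambda&\ \frac{\Omega^2-\omega^2}{\beta}+6\omega^2+12-6\lambda
\end{pmatrix}.
\label{M}
\end{equation}
Let $A(\omega)$ be the upper left $2\times2$ block, which describes general relativity. Where it is invertible, let $(\Phi_1,\Psi_1)$ solve the first two rows with $\chi=1$:
\begin{equation}
\begin{pmatrix}\Phi_1\\ \Psi_1\end{pmatrix}=-A^{-1}\begin{pmatrix}2\lambda\\6\omega^2+12-4\lambda\end{pmatrix},\qquad
\Sigma_n(\omega)\equiv(R_0-R_1)\Phi_1+(R_1-R_2+\tau)\Psi_1.
\label{Sigma}
\end{equation}
Then $\det\mathcal M=\det A\,\left[(\Omega^2-\omega^2)/\beta+\Sigma_n\right]$, and the exact dispersion relation is
\begin{equation}
\omega^2=c_s^2\,n(n+2)+M^2+\beta\,\Sigma_n(\omega).
\label{disp}
\end{equation}
The function $\Sigma_n$ depends on the medium, but not on $c_s$, $M$ or $\beta$.

To locate the zeros of $\det\mathcal M$, let us set $H_0=0$ and write $H=h+i\dot y$, with $h=\xi y$ and with $y$ real and odd in $j$. We define
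\begin{align}
\mathcal T[y,\chi]&=\av{y^2}-6U^2+\chi^2/\beta,\\
\mathcal V[y,\chi]&=\av{h^2}+2\Psi\av{v^2h}-\tau\Psi^2-4\lambda U\chi+(12-2\lambda)U^2+\Omega^2\chi^2/\beta.
\end{align}
Equations \eqref{V}--\eqref{C3} are the Euler--Lagrange equations of
\begin{equation}
\mathcal T[\dot y,\dot\chi]-\mathcal V[y,\chi]-2\Phi\left(\av{h}+2\lambda U\right).
\label{lag}
\end{equation}
Indeed, the variations of $y$, $\Phi$, $\Psi$ and $\chi$ give \eqref{V} and the three combinations used in \eqref{M}, in this order.

On the constraint surface $U=-\av{\xi y}/2\lambda$, the Schwarz inequality yields $6U^2\leq(3/\lambda)\av{y^2}$. Since $\lambda\geq8$, the form $\mathcal T$ is a Hilbert norm on the pairs $(y,\chi)$ with $\av{y^2}<\infty$. The equations of motion take the form $\partial_t^2(y,\chi)=-\mathsf L(y,\chi)$, where $\mathsf L$ is the bounded self-adjoint operator that represents $\mathcal V$ with respect to $\mathcal T$. It differs from multiplication by $\xi^2$ by an operator of finite rank. By Weyl's theorem~\cite{RS}, its essential spectrum is $[0,n^2]$, and the rest of the spectrum consists of eigenvalues.

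If $\omega^2\notin[0,n^2]$, a null vector $u$ of $\mathcal M$ produces the eigenvector
\begin{equation}
y=\frac{\xi W}{\omega^2-\xi^2}
\label{ymode}
\end{equation}
of $\mathsf L$, with eigenvalue $\omega^2$. In particular, such zeros have real $\omega^2$, and there are no growing oscillations.

\subsection{Modes Outside the Continuum}\label{outside}

Let $\mathcal M_0$ be the matrix \eqref{M} with $R_k=0$. On the constraint surface, for any value of $\Phi$, we have the identity
\begin{equation}
\mathcal V-\omega^2\mathcal T=\av{(\xi^2-\omega^2)y^2+2W\xi y}+u^T\mathcal M_0u.
\label{ident}
\end{equation}
At the two edges of the continuum, $\xi^2-\omega^2$ has a fixed sign. At given $(\Psi,\chi)$, the form \eqref{ident} therefore has a minimum for $\omega=0$ and a maximum for $\omega=n$. Both are attained at \eqref{ymode}, with $\Phi$ fixed by the constraint. This function is square integrable at both edges, because $w=O(v^2)$ at $v=0$ and $w$ vanishes to infinite order at $v=1$. The extremal value is $u^T\mathcal Mu$ with $\Phi$ eliminated, that is,
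\begin{equation}
\frac{\det A}{R_0}\,(\Psi-\Psi_1\chi)^2+\left(\frac{\Omega^2-\omega^2}{\beta}+\Sigma_n\right)\chi^2.
\label{schur}
\end{equation}
If $\det A=0$, the extremal value vanishes for $\Psi=1$, $\chi=0$.

Let us begin with $\omega=0$. Here $R_k(0)=-q\sigma_k$, where $q=1$ for odd $n$ and $q=n/(n+1)$ for even $n$, because $j=0$ does not respond. Since $R_0<0$, the form $\mathcal V$ is positive definite precisely when
\begin{equation}
\det A(0)<0\qquad\text{and}\qquad\Omega^2>-\beta\,\Sigma_n(0).
\label{J}
\end{equation}
We call such a harmonic Jeans-stable. If \eqref{J} fails, there are two cases. Either $\mathcal V$ takes negative values, so that $\mathsf L$ has a negative eigenvalue and there is an exponentially growing mode. Or $\mathcal V\geq0$ has a null vector, which lies in the kernel of $\mathsf L$ and gives a solution growing linearly in time.

For $q=1$, solving the first two rows of \eqref{M} turns \eqref{J} into
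\begin{equation}
\sigma_0<2(\lambda-3),\qquad \Omega^2>\beta\,\frac{2(\lambda-6)(\sigma_0-6)}{2\lambda-6-\sigma_0}.
\label{Jodd}
\end{equation}
These inequalities are sufficient for even $n$ too. Indeed, they express the positivity of $\mathcal V$ for all even functions $h$, while \eqref{J} concerns only those with $h_0=0$. It follows that all high harmonics are Jeans-stable.

We now turn to $\omega=n$, and choose $\Phi=-\Psi$ in \eqref{ident}:
\begin{equation}
\mathcal V-n^2\mathcal T=\av{(\xi^2-n^2)y^2-2\Psi(1-v^2)\xi y}-\tau\Psi^2-12(n-1)U^2+\frac{\Omega^2-n^2}{\beta}\chi^2.
\end{equation}
We complete the square and use $n^2-\xi^2\geq n^2(1-v^2)$. The first term is then at most
\begin{equation}
\Psi^2\av{\frac{(1-v^2)^2\xi^2}{n^2-\xi^2}}\leq\frac{\lambda}{3n^2}\,\tau\Psi^2\leq\frac23\,\tau\Psi^2,
\end{equation}
and we obtain
\begin{equation}
\mathcal V-n^2\mathcal T\leq\frac{\Omega^2-n^2}{\beta}\chi^2-12(n-1)U^2-\frac\tau3\Psi^2.
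\label{upper}
\end{equation}
Let us compare this bound with \eqref{schur}, where now $R_0>0$. The choice $\chi=0$ shows that $\det A(n)<0$, and the choice $\chi=1$ shows that $\Sigma_n(n)<0$. The trial vector $y=0$, $\chi=1$, for which $U=0$ and $\Psi=-1$, gives $\Sigma_n(n)\geq-\tau>-6$. We can thus define the threshold
\begin{equation}
\Omega_c^2\equiv n^2-\beta\,\Sigma_n(n),\qquad n^2<\Omega_c^2<n^2+6\beta.
\label{Oc}
\end{equation}
For $\Omega^2<\Omega_c^2$, the form $\mathcal V-n^2\mathcal T$ is negative definite, so that $\mathsf L$ has no eigenvalue in $[n^2,\infty)$ and $\det\mathcal M(n)\neq0$. For $\Omega^2>\Omega_c^2$ it takes positive values, and there is an eigenvalue above $n^2$. At equality, $n^2$ is itself an eigenvalue. The form is negative definite on the hyperplane $\chi=0$, and hence this undamped mode is unique and has $\chi\neq0$.

\subsection{Modes Inside the Continuum}\label{inside}

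For $0<\omega<n$, the wave resonates with the particles of speed $v=\omega/j$, for each allowed $j>\omega$. The Plemelj formula gives, for any complex vector $u$,
\begin{equation}
\operatorname{Im}\left(u^\dagger\mathcal Mu\right)=-\frac{\pi\omega}{n+1}\sum_{j>\omega}\frac{w(\omega/j)}{j}\left|\Phi+\frac{\omega^2}{j^2}\Psi\right|^2.
\label{im}
\end{equation}
If $\mathcal Mu=0$, every term of this sum must vanish. For $\omega<n-2$ there are at least two terms, which force $\Phi=\Psi=0$. The first row of \eqref{M} then gives $\chi=0$, so there are no zeros in this range.

For $n-2\leq\omega<n$ only $j=n$ resonates. A nonzero null vector must have $\Psi\neq0$, and we can normalize it to $\Psi=1$, $\Phi=-\omega^2/n^2$. The resonant denominator then cancels, and the part of $\theta$ which is even in $j$ becomes
\begin{equation}
\vartheta_j=v^2+\frac{\xi^2W}{\omega^2-\xi^2}=\frac{\omega^2v^2\,(1-j^2/n^2)}{\omega^2-j^2v^2}\geq0,
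\end{equation}
with $\vartheta_{\pm n}=0$. Equation~\eqref{C1} gives
\begin{equation}
U=\frac{6-\av{\vartheta}}{2\lambda}<1,\qquad \chi=U-1\neq0.
\label{Ustar}
\end{equation}
Inserting these values in \eqref{shear}, we find the condition
\begin{equation}
\mathcal G(\omega)\equiv2(\lambda-3)\left[\lambda\left(1-\frac{\omega^2}{n^2}\right)-6\right]+\av{c\,\vartheta}=0,\qquad c_j\equiv2(\lambda-3)+(\lambda-3j^2)v^2.
\label{G}
\end{equation}

The coefficient $c_j$ is linear in $v^2$. It is positive at $v=0$ and is at least $6(n-1)$ at $v=1$, so it is positive everywhere. Moreover, $\vartheta_j$ is a nonincreasing function of $\omega$. Hence the continuous function $\mathcal G$ is strictly decreasing on $[n-2,n]$. At $\omega=n-2$, the square bracket equals $4n-2-8/n>0$, and thus $\mathcal G>0$. At $\omega=n$, we have $\vartheta_j\leq v^2$, with strict inequality for $j\neq0$, and therefore
\begin{equation}
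\mathcal G(n)<-12(\lambda-3)+\av{c\,v^2}=0.
\end{equation}

We conclude that $\mathcal G$ has exactly one zero $\omega_*$, which depends only on $n$ and on the medium. Since $\av{c\,\vartheta}\geq0$, Equation~\eqref{G} also shows that
\begin{equation}
n^2-6<\omega_*^2<n^2.
\label{loc}
\end{equation}
For instance, $\omega_*^2=2+2\sigma_2/15$ when $n=2$. The remaining equation \eqref{C3} holds if and only if $\Omega^2$ takes the value
\begin{equation}
\Omega_*^2\equiv\omega_*^2+\beta\,\frac{\av{(1-v^2)\vartheta}}{1-U}\geq\omega_*^2,
\label{Ostar}
\end{equation}
where $\vartheta$ and $U$ are evaluated at $\omega_*$. In this case \eqref{ymode} is bounded, and it is a true eigenvector embedded in the continuum. Physically, the forces due to the two potentials cancel on the resonant particles, and the gas is transparent to the wave. For any other value of $\Omega^2$, $\det\mathcal M$ has no zero with $0<\omega<n$. The same is true for $-n<\omega<0$, by complex conjugation.

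The argument also shows that $\det A\neq0$ for $0<\omega<n$. A null vector of $A$ would have $\chi=0$ and would make \eqref{im} vanish, in contradiction with \eqref{Ustar}.

\subsection{Landau Damping for Scalar Waves}

Let us assume that \eqref{J} holds. For even $n$, any given $H_0$ determines a static solution, with $H_j=-W$ for $j\neq0$ and with fields $u_\infty$ fixed by
\begin{equation}
\mathcal M(0)\,u_\infty=-\frac{1}{n+1}\int_0^1wH_0\,(1,\,v^2,\,0)^T\,dv.
\label{uinf}
\end{equation}
For odd $n$ we set $u_\infty=0$. After this solution is subtracted, we are left with $H_0=0$, and the energy $\mathcal T[\dot y,\dot\chi]+\mathcal V$ is conserved. The energy depends only on $(H,\chi,\dot\chi)$. It is positive definite and differs from a multiple of each term in \eqref{norm} by a form of finite rank, so it is equivalent to that norm. Therefore the evolution is bounded, uniformly in time.

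Let us further assume $\Omega^2<\Omega_c^2$ and $\Omega^2\neq\Omega_*^2$. By Sections \ref{outside} and \ref{inside}, $\det\mathcal M$ has no zeros in the closed upper half plane. We denote by a hat the transform $\int_0^\infty dt\,e^{i\omega t}$. Equation~\eqref{V} gives
\begin{equation}
\hat H=\frac{iH(0)+\xi\hat W}{\omega-\xi},
\end{equation}
and hence $\mathcal M\hat u=S$. The components of $S$ are linear combinations of $1$, $\omega$ and the integrals $\av{v^{2k}H(0)/(\omega-\xi)}$, with $k=0,1$.

We call the data smooth if the initial perturbation of $f$ is smooth and rapidly decreasing in momentum, together with its derivatives. Since $Y_{-j}(x,e)=Y_j(x,-e)$, the functions $wH_j(v)$ for $v>0$ and $wH_{-j}(-v)$ for $v<0$ then join into a single smooth function, supported in $[-1,1]$. Each pair $\pm j\neq0$ contributes to $S$ the Cauchy transform of such a function, which is smooth up to the real axis. The term $j=0$ contributes the simple pole $iu_\infty/\omega$ to $\hat u$.

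It follows that $\hat u-iu_\infty/\omega$ is holomorphic in the upper half plane and smooth up to its boundary. It is also holomorphic and zero at infinity, because the generator of the evolution is bounded. Its $N$-th derivative is thus integrable on the real axis for every $N\geq1$, and Fourier inversion yields
\begin{equation}
|u(t)-u_\infty|\leq C_N\,(1+t)^{-N}\qquad\text{for all }N.
\label{decay}
\end{equation}
Smooth data are dense and the evolution is uniformly bounded. Hence $u(t)\to u_\infty$ for all data of finite norm.

We can now state our main result. For any medium of the class defined in Section~\ref{sec2}, and for each $n\geq2$, exactly one of the following alternatives occurs.
\begin{enumerate}
\item[(i)] \emph{Jeans instability.} Condition \eqref{J} fails, and there is a solution that grows in time.
\item[(ii)] \emph{Landau damping.} Condition \eqref{J} holds, $\Omega^2<\Omega_c^2$ and $\Omega^2\neq\Omega_*^2$. For all data of finite norm, $(\Phi,\Psi,\chi)$ converge to the static values \eqref{uinf}, which vanish if $n$ is odd or $H_0=0$. For smooth data, the convergence is faster than any power of time.
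\item[(iii)] \emph{Persistent waves.} Condition \eqref{J} holds, and either $\Omega^2\geq\Omega_c^2$ or $\Omega^2=\Omega_*^2$. All solutions are bounded, and there is an undamped normal mode with $\chi\neq0$.
\end{enumerate}
The inequality $\Omega^2<\Omega_c^2$ is \eqref{intro}. From \eqref{Oc}, \eqref{loc} and \eqref{Ostar}, we also obtain a simple test for Jeans-stable harmonics, which does not depend on the distribution:
\begin{equation}
\Omega^2\leq n^2-6\ \Longrightarrow\ \text{damping},\qquad\qquad \Omega^2\geq n^2+6\beta\ \Longrightarrow\ \text{persistent wave}.
\label{test}
\end{equation}

Finally, let us evaluate the damping rate for a J\"uttner gas, whose weight is analytic on $(-1,1)$. We fix $\Omega\in(0,n)$, different from the integers $j$. Then $\Sigma_n$ continues analytically to a neighborhood of $\Omega$, since $\det A(\Omega)\neq0$. By the implicit function theorem, for small $\beta$ the relation \eqref{disp} has a Landau pole at $\omega=\Omega+\beta\Sigma_n(\Omega)/2\Omega+O(\beta^2)$. Applying \eqref{im} to $u=(\Phi_1,\Psi_1,1)^T$ gives $\operatorname{Im}\Sigma_n$, and we find
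\begin{equation}
\omega_i=-\frac{\pi\beta}{2(n+1)}\sum_{j>\Omega}\frac{w(\Omega/j)}{j}\left|\Phi_1(\Omega)+\frac{\Omega^2}{j^2}\Psi_1(\Omega)\right|^2+O(\beta^2).
\label{rate}
\end{equation}
The formula holds at any temperature. Its leading term is strictly negative, except at $\Omega=\omega_*$.

\section{Implications for Gravitational Plasmas}\label{sec4}

\subsection{Comparison with the Flat Threshold}

Let us evaluate $\Sigma_n(n)$ for large $n$. The average over $j/n$ is a Riemann sum for the average over $\mu\in[-1,1]$ of $v^2\mu^2/(1-v^2\mu^2)$. The total variation of this function is at most $2/(1-v^2)$, which is integrable against $w$. Hence
\begin{equation}
R_k(n)=\int_0^1w\,v^{2k}\left(\frac{\operatorname{artanh}v}{v}-1\right)dv+O(1/n).
\end{equation}
After division by $n^2$, the first two rows of \eqref{M} become $2\Psi_1+2=0$ and $2\Phi_1+4\Psi_1+2=0$, up to $O(1/n)$. Thus $\Phi_1=1+O(1/n)$ and $\Psi_1=-1+O(1/n)$, which is the purely conformal perturbation assumed in~\cite{MBM21}. Up to $O(1/n)$, Equation~\eqref{Sigma} gives
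\begin{equation}
\Sigma_n(n)=R_0-2R_1+R_2-\tau=4\pi\kappa''m^2\int_m^\infty|f_0'|\left(m^2\operatorname{artanh}v-pE\right)dE=-2\kappa''(\rho-3P).
\end{equation}
In the last step we integrated by parts, using that the derivative of $m^2\operatorname{artanh}v-pE$ with respect to $E$ is $-2p$. We recall that $2\beta\kappa''=b\kappa'$, and set $k=n/a$. The threshold \eqref{intro} becomes
\begin{equation}
M^2<b\kappa'(\rho-3P)+(1-c_s^2)\,k^2-\frac{2c_s^2k}{a}+O\!\left(\frac{\beta}{na^2}\right).
\label{compare}
\end{equation}

The first term is the bound \eqref{flat}, now obtained for any distribution and with no thermal expansion. For $c_s=1$, however, the flat criterion holds to leading order only when $2k/a\ll b\kappa'(\rho-3P)$. By \eqref{bg}, this requires $\beta\gg n\gg1$, that is, a scalar force much stronger than gravity. The reason is geometric. A free luminal wave on the sphere has frequency $\sqrt{n(n+2)}/a\simeq(n+1)/a$, whereas no particle sees that harmonic oscillate faster than $n/a$.

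For $c_s=1$, which includes all models with $G_{4,X}=G_5=0$, the test \eqref{test} shows that damping requires
\begin{equation}
M^2a^2+2n<6\beta.
\label{nogo}
\end{equation}
Thus at most finitely many harmonics are damped, whereas \eqref{flat} applies to all wavenumbers. Two examples show the difference.

In metric $f(R)$ gravity, \eqref{par} gives $\beta=1/6$ and $M^2=(f_{,R}/f_{,RR}-R)/3$. If $f_{,R}$ and $f_{,RR}$ are positive, then $M^2a^2>-2$, and \eqref{nogo} fails for every $n\geq2$. No medium of our class can damp the scalar wave in these theories.

In Brans--Dicke gravity, $\beta=1/(4\omega_{BD}+6)$, and the same conclusion holds whenever $M^2\geq0$ and $\omega_{BD}\geq-9/8$. This includes $M=0$, for which \eqref{flat} is satisfied by every medium.

The situation is reversed for $\eta>0$, when $c_s<1$. Both \eqref{Jodd} and $\Omega^2\leq n^2-6$ then hold for all large $n$. All high harmonics are damped, for any value of $M^2$.

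\subsection{Vector and Tensor Modes}\label{vt}

The scalar field does not enter these sectors. In the synchronous gauge, with $\delta g_{ij}=h_{ij}$, we have
\begin{equation}
\dot\theta+v\mathcal D\theta=-\tfrac12v^2\dot h_{ij}e^ie^j,\qquad \ddot h_{ij}+\mathsf Kh_{ij}=2\kappa''\pi_{ij}.
\label{tens}
\end{equation}
Here $\pi_{ij}$ is the anisotropic stress. The operator $\mathsf K$ equals $2-\Delta$ on transverse traceless tensors, and it vanishes on the vector part, which leaves the spatial curvature unchanged. Let $\|\theta\|$ be the $L^2$ norm with weight $w$, averaged over directions. Equations~\eqref{tens} conserve
\begin{equation}
\|\theta\|^2+\tfrac14\|\dot h\|^2+\tfrac14(h,\mathsf Kh),
\end{equation}
so $\theta$, the shear and the tensor amplitude remain bounded.

The tensor harmonics $Y_{ij}$ of degree $n\geq2$ have $\mathsf K=\lambda$, and they carry the representations of $SO(4)$ with highest weight $(n,\pm2)$~\cite{RO}. A geodesic is the orbit of a plane rotation, and therefore $Y_{ij}e^ie^j$ contains only frequencies $|l|\leq n$. Let $d_l=d_{-l}\geq0$ be the mean squares of these components, for a normalized harmonic. Then \eqref{tens} gives
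\begin{equation}
\omega^2=\lambda+\sum_ld_l\int_0^1\frac{\omega^2v^4\,w\,dv}{\omega^2-l^2v^2}.
\end{equation}
For $\omega^2\geq\lambda>n^2$, the right-hand side is nonincreasing and larger than $\lambda$. There is thus exactly one root with $\omega^2>\lambda$, and it is real and nonresonant. The absence of damping for tensor waves, found on flat space in~\cite{Chesters,MBM20}, survives on the exact background.

\subsection{A Linearly Stable Gravitational Plasma}\label{stable}

Different harmonics evolve independently at linear order, so the results above hold whether or not the homogeneous mode is stable. It is nevertheless desirable to have a plasma in which damping is not overtaken by an instability. We must then examine $n=0$ and $n=1$.

For $n=0$, $H$ is constant and $\Phi$ drops out. Equations \eqref{C2} and \eqref{C3} become
\begin{equation}
\partial_t^2\begin{pmatrix}U\\ \chi\end{pmatrix}=-\begin{pmatrix}\tau/6-2&-\tau/6\\ \beta\tau&M^2-\beta\tau\end{pmatrix}\begin{pmatrix}U\\ \chi\end{pmatrix}+\text{const}.
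\label{n0}
\end{equation}
The solutions are bounded if the matrix has two distinct positive eigenvalues.

For $n=1$ we have $\nabla_i\nabla_jY=-\hat g_{ij}Y$. A spatial shift along $\nabla^iY$, with a compensating shift of time, preserves the longitudinal gauge and allows us to set $U=0$. Then $\av{h}=0$, and \eqref{C2} determines $\Phi$. The conserved energy is
\begin{equation}
\av{|H|^2}-2\chi\av{v^2h}-\tau\chi^2+\frac{\dot\chi^2+\Omega^2\chi^2}{\beta}.
\end{equation}
The minimum of $\av{h^2}-2\chi\av{v^2h}$ under the constraint is $-(\sigma_2-36/\sigma_0)\chi^2$. Hence the energy is positive definite if
\begin{equation}
3c_s^2+M^2>\beta\left(6-\frac{36}{\sigma_0}\right).
\label{n1}
\end{equation}

Let us now take a Fermi--Dirac gas with squared Fermi velocity $1/2$. As its temperature tends to zero, $w$ concentrates on the Fermi surface, and $(\sigma_0,\sigma_2,\tau)\to(12,3,3)$. We choose
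\begin{equation}
\beta=2,\qquad c_s^2=\frac34,\qquad M^2a^2=7.98,
\end{equation}
and check each harmonic at the limiting values of the moments.
\begin{itemize}
\item For $n=0$, the matrix in \eqref{n0} has trace $0.48$ and determinant $0.03$. Since $0.48^2>4\times0.03$, its eigenvalues are distinct and positive.
\item For $n=1$, condition \eqref{n1} reads $10.23>6$.
\item For $n=2$, we have $q=2/3$ and $A(0)=\left(\begin{smallmatrix}-8&12\\12&-9\end{smallmatrix}\right)$, with determinant $-72$. Equation~\eqref{Sigma} gives $\Phi_1=4/3$, $\Psi_1=-4/9$ and $\Sigma_2(0)=-52/9$. The second condition in \eqref{J} reads $13.98>104/9$.
\item For $n\geq3$, the lower bound on $\Omega^2$ in \eqref{Jodd} decreases with $\lambda$, while $\Omega^2$ increases. It suffices to check $n=3$, where \eqref{Jodd} reads $12<24$ and $19.23>18$.
\end{itemize}
These finitely many inequalities are strict and continuous in $(\sigma_0,\sigma_2)$. They therefore persist at small positive temperature, and on an open set of the parameters. Together with Section~\ref{vt}, they show that every scalar, vector and tensor harmonic is bounded. Moreover, $\Omega^2=\frac34n(n+2)+7.98$ is smaller than $n^2-6$ for all $n\geq12$. By \eqref{test}, all these scalar harmonics are Landau damped.

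\section{Concluding Remarks}\label{sec5}

In this work, we solved the linear dynamics of a gravitational plasma in Horndeski gravity on a background generated by the plasma itself. The scalar sector reduces to a self-adjoint problem with the exact dispersion relation \eqref{disp}. We classified each harmonic $n\geq2$ as Jeans unstable, Landau damped or persistent, and in the damped case we proved the decay of the fields.

The comparison with~\cite{MBM20,MBM21} has two sides. The mechanism proposed there exists in an exact and linearly stable solution, and the quantity $6\gamma\omega_0^2$ is the correct matter contribution to the threshold at short wavelengths, for all temperatures. However, the curvature contribution is larger, unless the scalar is very strongly coupled. It removes the effect from $f(R)$ and from ordinary Brans--Dicke theories, and it leaves the speed of the scalar, rather than its mass, as the quantity which decides the fate of short waves. The metric potentials produce in addition a transparency frequency, which has no counterpart in the flat treatment.

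Our analysis has definite limits. It is linear, and the constants in \eqref{decay} depend on the harmonic. The stable example requires a strong coupling and a narrow range of masses, and it is meant as a proof of existence rather than as a cosmological model. Finally, the term $2c_s^2k/a$ in \eqref{compare} is specific to the closed static geometry. On an expanding background the curvature enters through the time dependence of the medium, and a separate analysis is required.

\end{document}
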